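\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essosc}{ess\,osc}

\title{Failure of H\"older estimates for Bingham flows and for very singular elliptic equations with anisotropic diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the regularity, near a facet, of solutions to problems that combine an operator of one-Laplace type with one of $p$-Laplace type. We prove that the strain rate of a Bingham or Herschel--Bulkley fluid admits no interior H\"older estimate, even for planar flows without external force. Its oscillation on a ball of radius $r$ can be as large as $|\log r|^{-2/(p-1)}$. For planar Bingham flows we also prove a logarithmic upper bound. For the scalar equation in every dimension $n\ge3$, we construct a smooth anisotropy and a solution whose gradient is not H\"older continuous. Hence Tsubouchi's $C^1$ theorem cannot be improved to $C^{1,\alpha}$ under its hypotheses.
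\end{abstract}

\section{Introduction}

We consider two very singular problems in a domain of $\R^n$, with $n\ge2$ and $1<p<\infty$. The first is the scalar equation
\begin{equation}\label{scalar}
-\dv\bigl(\nabla E_1(\nabla u)\bigr)-\Delta_pu=f,
\end{equation}
where $E_1$ is convex and positively one-homogeneous. The second is the system
\begin{equation}\label{fluid}
-\dv\left(\frac{e(u)}{|e(u)|}+|e(u)|^{p-2}e(u)\right)+\nabla\pi=f,\qquad \dv u=0,
\end{equation}
where $e(u)=\frac12(Du+Du^{T})$ is the strain rate. Both are singular on the facet, that is, on $\{\nabla u=0\}$ or $\{e(u)=0\}$.

The system \eqref{fluid} describes the slow steady motion of a fluid with a yield stress, called a Bingham fluid if $p=2$ and a Herschel--Bulkley fluid in general \cite{DL}. The facet is the region that moves rigidly. For flow along a pipe, \eqref{fluid} reduces to \eqref{scalar} with $n=2$ and $E_1$ Euclidean. Equation \eqref{scalar} also models crystal surfaces, and there $E_1$ is naturally anisotropic.

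Tsubouchi \cite{T1} proved that weak solutions of \eqref{scalar} are $C^1$ whenever $E_1\in C^{2,\beta}_{\rm loc}(\R^n\setminus\{0\})$ and $f\in L^q$ with $q>n$. For planar Bingham flows, continuity of $e(u)$ is due to Seregin \cite{S}; see also \cite{FS}. Without the one-homogeneous term, one has interior H\"older estimates for $\nabla u$ \cite{To} and, in the plane, for $e(u)$ \cite{DKS}. The estimates of \cite{T1} degenerate near the facet, and that paper leaves the quantitative behavior there open. It is natural to ask whether H\"older estimates survive. We show that in general they do not.

\subsection{Main results and strategy}

\begin{theorem}\label{main}
Let $n\ge2$ and $1<p<\infty$. There are $c,r_0>0$ such that, for every $r\in(0,r_0)$, the system \eqref{fluid} with $f=0$ has a weak solution $u^{(r)}$ in $B_1$ with
\[
\essosc_{B_r}|e(u^{(r)})|\ge c\,|\log r|^{-2/(p-1)}.
\]
Moreover, $\|u^{(r)}\|_{W^{1,p}(B_1)}\to0$ as $r\to0$.
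\end{theorem}

Thus there is no interior $C^{1,\alpha}$ estimate for any $\alpha>0$, even for small solutions. In the plane, the known $W^{2,2}$ estimate for Bingham flows \cite{FS} therefore has no analogue in $W^{2,s}$ with $s>2$. The next result shows that powers of the logarithm are the correct scale.

\begin{theorem}\label{upper}
Let $n=p=2<q<\infty$, and let $u$ be a weak solution of \eqref{fluid} in $B_1$ with $\|e(u)\|_{L^2}+\|f\|_{L^q}\le L$. Then
\[
|e(u)(x)-e(u)(y)|\le C(q,L)\,\bigl|\log|x-y|\bigr|^{-2/5}
\]
for $x,y\in B_{1/2}$ with $|x-y|\le\frac12$.
\end{theorem}

For time-dependent flows, the failure is exhibited by a single solution.

\begin{corollary}\label{evolution}
Let $n=p=2$. There are $u\in W^{1,\infty}(-1,1;W^{1,2}(B_1))$ and $f\in\bigcap_{q<\infty}L^\infty(-1,1;L^q_{\rm loc}(B_1))$ with the following properties. For a.e.\ $t$, the field $u(t)$ solves \eqref{fluid} with force $f-\partial_tu-(u\cdot\nabla)u$. The strain rate $e(u)$ is not H\"older continuous in any space-time neighborhood of $(0,0)$.
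\end{corollary}

Our last theorem concerns the exact setting of \cite{T1}.

\begin{theorem}\label{aniso}
Let $n\ge3$ and $1<p<\infty$. There are a norm $E_1\in C^\infty(\R^n\setminus\{0\})$, a function $f\in C^{0,1/2}(B_1)$, and a Lipschitz weak solution $u$ of \eqref{scalar} in $B_1$ such that $\nabla u$ is not H\"older continuous, with any exponent, in any neighborhood of the origin.
\end{theorem}

Some questions remain. The exponents $2/5$ and $2$ do not match. Theorem \ref{main} gives a family of stationary flows, and we do not decide whether one stationary flow can fail to be $C^{1,\alpha}$. The unit sphere of the norm in Theorem \ref{aniso} has flat parts, so that theorem says nothing about Euclidean $E_1$.

The flow behind Theorem \ref{main} is a hinge. Two rigid sectors rotate in opposite directions about the origin. They are separated by two flowing wedges of angle close to $\pi/2$, one closing and one opening. The velocity is one-homogeneous, so its strain rate is discontinuous at the origin.

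When the strain rate has size $\kappa^{2/(p-1)}$, the two wedges require pressures $\kappa\log r$ and $-\kappa\log r$. The rigid sectors can carry this pressure difference, without yielding, as long as $\kappa|\log r|$ is small. Hence the hinge solves the system outside a disc of radius $e^{-c/\kappa}$. By monotonicity, a true solution stays close to it down to exponentially small scales.

For Theorem \ref{aniso} we use a planar saddle whose gradient runs around a nearly square level set of the density. Its amplitude also decays extremely slowly. We place infinitely many such saddles near a facet, using a localization lemma.

\subsection{Comparisons to previous results}

Gradient continuity for \eqref{scalar} was first obtained for convex solutions \cite{GT}. It also holds for the isotropic system with the full gradient \cite{T2}. These arguments rest on maximum principles, which are not available for \eqref{fluid}. For Sobolev regularity of Bingham flows we refer to \cite{FS,FK}.

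Related continuity theorems for degenerate densities are proved in \cite{DS,CF,LT}. Mooney \cite{Mo} constructed a non-$C^1$ minimizer in $\R^4$ for a density that is singular on a torus. In Theorem \ref{aniso} the density is smooth and elliptic except at one point, so the gradient is continuous and only its modulus is in question.

Several ingredients are classical. Self-similar flow between hinged plates, with its logarithmic pressure, goes back to Moffatt \cite{Mf}; the viscoplastic version was studied by Taylor-West and Hogg \cite{TH}. Plastic hinges and admissible stresses in rigid wedges belong to the theory of plasticity \cite{H}. What appears to be new is the joining of two such wedges into an interior solution on an exponentially wide annulus, and the consequence for regularity.

The proof of Theorem \ref{upper} is a quantitative version of planar hole-filling arguments, as in \cite{Fr,S}. The localization lemma uses the energy method for dead cores \cite{ADS}.

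\subsection{Notation and weak solutions}

Let $\mathbb S$ be the space of traceless symmetric matrices, with $\langle X,Y\rangle=\frac12\operatorname{tr}(XY)$ and the associated norm. For $n=2$ we have $|X|^2=X_{11}^2+X_{12}^2$.

\begin{definition}\upshape
A divergence-free $u\in W^{1,p}(\Omega;\R^n)$ is a \emph{weak solution} of \eqref{fluid} if there is $Z\in L^\infty(\Omega;\mathbb S)$ such that
\begin{equation}\label{sub}
|Z|\le1,\qquad\langle Z,e(u)\rangle=|e(u)|\quad\text{a.e.},
\end{equation}
and
\[
2\int\langle Z+|e(u)|^{p-2}e(u),e(\varphi)\rangle=\int f\cdot\varphi
\]
for all divergence-free $\varphi\in W^{1,p}_0(\Omega;\R^n)$. Weak solutions of \eqref{scalar} are defined in the same way, with $Z\in\partial E_1(\nabla u)$.
\end{definition}

By the sum rule for subdifferentials, weak solutions are exactly the minimizers of the associated convex energies. By Korn's inequality, the Dirichlet problem for \eqref{fluid} is uniquely solvable. The letters $c,C$ denote positive constants independent of the small parameters.

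\subsection{Outline of the paper}

Section \ref{sec2} constructs the hinge and proves Theorem \ref{main}. Section \ref{sec3} proves Theorem \ref{upper} and Corollary \ref{evolution}. Section \ref{sec4}, which is independent of the others, proves Theorem \ref{aniso}.

\section{Viscoplastic hinges and the proof of Theorem \ref{main}}\label{sec2}

A planar solution, extended independently of $x_3,\dots,x_n$ and with zero additional components, is a solution in $\R^n$. We therefore take $n=2$. We use polar coordinates $(r,\theta)$ and write $\nu=p-1$ and $p'=p/\nu$.

\subsection{A basic proposition and the proof of the theorem}

\begin{proposition}\label{hinge}
For every small $\kappa>0$ there are a divergence-free one-homogeneous field $u_0$ and $\mathbb S$-valued fields $Z_0,G$ on $B_1$ with the following properties, where $e_0=e(u_0)$.
\begin{enumerate}
\item[(a)] $|Du_0|\le C\kappa^{1/\nu}$. Also $e_0=0$ for $|\theta|\le\pi/5$, and $|e_0|\ge(\kappa^2/16)^{1/\nu}$ for $|\theta-\pi/2|\le\pi/5$.
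\item[(b)] The pair $(u_0,Z_0)$ satisfies \eqref{sub}, and
\[
\int_{B_1}\langle Z_0+|e_0|^{p-2}e_0+G,e(\varphi)\rangle=0
\]
for all divergence-free $\varphi\in W_0^{1,p}$.
\item[(c)] $\|G\|_{L^{p'}(B_1)}\le Ce^{-c/\kappa}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u,Z)$ solve \eqref{fluid} in $B_1$ with $f=0$ and $u=u_0$ on $\partial B_1$. By minimality, $\|e(u)\|_{L^p}\le C$. Test both equations with $u-u_0$. Since $\langle Z-Z_0,e(u)-e_0\rangle\ge0$, we obtain
\[
\int_{B_1}\bigl\langle|e(u)|^{p-2}e(u)-|e_0|^{p-2}e_0,\,e(u)-e_0\bigr\rangle\le C\|G\|_{L^{p'}}.
\]
The left side is at least $c\|e(u)-e_0\|_{L^p}^{\max\{2,p\}}$. Hence, for some $\gamma=\gamma(p)>0$,
\[
\|e(u)-e_0\|_{L^p(B_1)}\le Ce^{-\gamma/\kappa}.
\]
Together with (a) and Korn's inequality, this gives $\|u\|_{W^{1,p}}\to0$ as $\kappa\to0$.

Given a small $r$, choose $\kappa$ so that $r=e^{-\gamma p/(4\kappa)}$. The $L^p$ mean of $e(u)-e_0$ over $B_r$ is then at most $Ce^{-\gamma/(2\kappa)}=o(\kappa^{2/\nu})$. Comparing the two sectors in (a), we find
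\[
\essosc_{B_r}|e(u)|\ge c\kappa^{2/\nu}\ge c|\log r|^{-2/\nu}.\qedhere
\]
\end{proof}

\subsection{The flowing wedges}

The field with polar components $u_r=rg'(\theta)$ and $u_\theta=-2rg(\theta)$ is divergence-free. Its strain rate has components $e_{rr}=g'$ and $e_{r\theta}=g''/2$.

Given functions $a,b$ of $\theta$, define a symmetric tensor by
\begin{equation}\label{stress}
T_{r\theta}=b,\qquad T_{\theta\theta}=-\kappa\log r-2\int_0^\theta b,\qquad T_{rr}=T_{\theta\theta}+2a.
\end{equation}
Its traceless part has polar components $(a,b)$. The components of $\dv T$ are
\begin{align*}
\partial_rT_{rr}+\frac{\partial_\theta T_{r\theta}+T_{rr}-T_{\theta\theta}}r&=\frac{b'+2a-\kappa}r,\\
\partial_rT_{r\theta}+\frac{\partial_\theta T_{\theta\theta}+2T_{r\theta}}r&=0.
\end{align*}
Thus $\dv T=0$ precisely when $b'+2a=\kappa$.

\begin{lemma}\label{ode}
For small $\kappa$ there are $\theta_0\in(\pi/5,\pi/4]$ and continuous increasing functions $y,\omega$ on $[\theta_0,\pi/2]$, smooth for $\theta>\theta_0$, such that
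\[
y(\theta_0)=\omega(\theta_0)=0,\qquad\omega(\pi/2)=\pi/2,\qquad y\le C\kappa,\qquad y(\theta_0+\kappa/8)\ge\kappa^2/16.
\]
Moreover, the functions
\[
(A,B)=y^{1/\nu}(\sin\omega,\cos\omega),\qquad(a,b)=(1+y)(\sin\omega,\cos\omega)
\]
satisfy $A'=2B$ and $b'+2a=\kappa$.
\end{lemma}

\begin{proof}
Put $Q=(1+y)\sin^2\omega+\nu y\cos^2\omega$. Direct substitution shows that both differential equations follow from
\begin{equation}\label{sys}
y'=\frac{\kappa\nu y\cos\omega}Q,\qquad\omega'=2-\frac{\kappa\sin\omega}Q.
\end{equation}
Introduce a variable $t$ with $d\theta=Q\,dt$. This gives the smooth system
\[
\dot y=\kappa\nu y\cos\omega,\qquad\dot\omega=2Q-\kappa\sin\omega.
\]
The origin is a saddle, with eigenvalues $\kappa\nu$ and $-\kappa$. Take the branch of its unstable manifold on which $y,\omega>0$. Along it, $R=y/\sin\omega$ tends to $R_0=\kappa p/(2\nu)$ as $t\to-\infty$. Set
\[
D=\frac Q{\sin\omega}=\sin\omega+R(\nu\cos^2\omega+\sin^2\omega).
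\]
Then $2D\to\kappa p$ as $t\to-\infty$, and
\[
\dot R=R\cos\omega\,(\kappa p-2D),\qquad\dot\omega=\sin\omega\,(2D-\kappa).
\]

We claim that, as long as $\omega<\pi/2$,
\[
R<2R_0\quad\text{and}\quad2D>\kappa p_1,\qquad\text{where }p_1=\tfrac12(1+p).
\]
If $R=2R_0$, then $2D\ge2\sin\omega+2\kappa p\cos^2\omega>\kappa p$ for small $\kappa$, so $\dot R<0$. This proves the first bound. For $R\le2R_0$ and small $\kappa$, the function $D$ is strictly increasing in both $R$ and $\omega$. If $2D=\kappa p_1$, then $\dot R>0$ and $\dot\omega>0$, so $\dot D>0$. This proves the second bound.

It follows that $y\le C\kappa$. Since also $D\ge\sin\omega$, we have
\[
\max\left\{2-\frac2{p_1},\;2-\frac\kappa{\sin\omega}\right\}\le\omega'\le2.
\]
The trajectory therefore reaches $\omega=\pi/2$ over a $\theta$-interval of length $\int_0^{\pi/2}d\omega/\omega'$. This length is at least $\pi/4$ and tends to $\pi/4$ as $\kappa\to0$. Placing the right endpoint of the interval at $\pi/2$ defines $\theta_0$.

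Finally, $\omega\le2(\theta-\theta_0)$ and $y\le1$, so $b'\ge\kappa-8(\theta-\theta_0)$. Since $b(\theta_0)=1$, we get $y\ge b-1\ge\kappa^2/16$ at $\theta_0+\kappa/8$.
\end{proof}

\subsection{The rigid sectors}

\begin{proof}[Proof of Proposition \ref{hinge}]
On $[0,\theta_0]$ put $d=\theta_0-\theta$ and define
\[
A=B=0,\qquad a=-\frac d2,\qquad b=1-\kappa d-\frac{d^2}2.
\]
These functions join continuously with those of Lemma \ref{ode}, and again $b'+2a=\kappa$. Since $0<b\le1-d^2/2$ and $d<1$,
\begin{equation}\label{slack}
a^2+b^2\le1-d^2/2\qquad\text{on }[0,\theta_0].
\end{equation}
Extend $A,a$ evenly and $B,b$ oddly about $\theta=\pi/2$. This is continuous because $B(\pi/2)=b(\pi/2)=0$, and it preserves both differential equations.

On the upper half-plane define $u_0$ by $g(\theta)=\int_{\pi/2}^\theta A$, and define $T$ by \eqref{stress}. Then $e_0$ has polar components $(A,B)$, and $\dv T=0$. On the $x_1$-axis the first Cartesian component of $u_0$ vanishes. Since $\int_0^\pi b=0$, we also have $T_{22}=-\kappa\log r$ there.

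We now remove this normal traction. Fix a smooth function $\zeta(\theta)$ that equals $1$ near $0$ and $\pi$ and vanishes on $[\pi/10,9\pi/10]$. Set
\[
\chi=\frac\kappa2r^2\Bigl(\log r-\frac32\Bigr)\zeta(\theta),\qquad\widetilde T=T+\operatorname{cof}D^2\chi.
\]
The added tensor is symmetric and divergence-free. Its $\theta\theta$-component is $\chi_{rr}=\kappa\zeta\log r$, and its size is at most $C\kappa(1+|\log r|)$. In particular, $\widetilde T_{22}=0$ on the $x_1$-axis.

Extend to the lower half-plane so that $(u_0)_1,\widetilde T_{11},\widetilde T_{22}$ are odd in $x_2$, while $(u_0)_2,\widetilde T_{12}$ are even. Then $u_0$ is Lipschitz and divergence-free, and (a) follows from Lemma \ref{ode}.

The traction $(\widetilde T_{12},\widetilde T_{22})$ is continuous across the axis, so $\dv\widetilde T=0$ away from the origin. Since $|\widetilde T|\le C(1+|\log r|)$, a cutoff argument shows that this holds in all of $B_1$. Consequently the traceless part $\sigma_0$ of $\widetilde T$ satisfies $\int\langle\sigma_0,e(\varphi)\rangle=0$ for the test fields in (b).

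In the flowing wedges $\chi=0$ and $\sigma_0=e_0/|e_0|+|e_0|^{p-2}e_0$. There we put $Z_0=e_0/|e_0|$ and $G=0$. In the rigid sectors we put
\[
Z_0=\frac{\sigma_0}{\max\{1,|\sigma_0|\}},\qquad G=\sigma_0-Z_0.
\]
This gives (b).

Where $\chi$ vanishes, \eqref{slack} shows that $G=0$. On the support of $\zeta$ we have $d\ge\pi/10$, so \eqref{slack} gives
\[
|\sigma_0|\le1-c+C\kappa(1+|\log r|).
\]
Thus $G=0$ for $r\ge e^{-c/\kappa}$, with a smaller $c$. Since $|G|\le C(1+|\log r|)$ everywhere, (c) follows.
\end{proof}

\section{A priori logarithmic estimates}\label{sec3}

In this section $n=p=2$, and constants may depend on $q$ and $L$.

\subsection{Approximation and an energy inequality}

Replace $|e|$ in the energy by $V=(\varepsilon^2+|e|^2)^{1/2}$, mollify $f$, and keep the boundary values of $u$. By uniform convexity, the minimizers converge to $u$ in $W^{1,2}$ as $\varepsilon\to0$.

Each of them is smooth in $B_1$. Indeed, its first derivatives solve a uniformly elliptic linear Stokes system. Higher integrability then gives $C^{1,\alpha}$ regularity in the plane, and Schauder theory applies; see \cite{GM,FS}.

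It is enough to estimate these minimizers uniformly, and we drop the index $\varepsilon$. Write
\[
e=e(u),\qquad Z=e/V,\qquad\sigma=Z+e,\qquad T=\sigma-\pi\,\mathrm{id},
\]
so that $\dv T=-f$. The Hessian of $V$, as a function of $e$, lies between $0$ and $1/V$. Hence
\begin{equation}\label{H}
H:=\sum_k\langle\partial_k\sigma,\partial_ke\rangle\ge|\nabla e|^2+V|\nabla Z|^2.
\end{equation}
We also use the pointwise bounds $|D^2u|\le C|\nabla e|$ and $|\nabla T|\le C(|\nabla\sigma|+|f|)$. Ne\v cas' inequality for the pressure gives, on every disc $B_r(x)\subset B_1$,
\begin{equation}\label{pressure}
\|T-\overline T\|_{L^2}\le C\|\sigma-\overline\sigma\|_{L^2}+Cr\|f\|_{L^2},
\end{equation}
where bars denote means over the disc.

Write $\{g,h\}=\partial_1g\,\partial_2h-\partial_2g\,\partial_1h$. Using $\dv u=0$ and $\dv T=-f$, we compute
\begin{align*}
J&:=\sum_i\bigl(\{\partial_2u_i,T_{i1}\}+\{T_{i2},\partial_1u_i\}\bigr)\\
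&=\sum_{i,j,k}\partial_kT_{ij}\,\partial_{jk}u_i-\dv T\cdot\Delta u=2H+f\cdot\Delta u.
\end{align*}
Hence $H\le J+C|f|^2$. Since $J$ is a sum of Jacobians, integration by parts yields
\begin{align}
\int\eta^2H&\le C\int\eta|\nabla\eta|\,|T-T_0|\,|\nabla e|+C\int\eta^2|f|^2,\label{E1}\\
\int_{B_r(x)}H&\le C\int_{\partial B_r(x)}|\nabla T|\int_{\partial B_r(x)}|\nabla e|+C\int_{B_r(x)}|f|^2,\label{E2}
\end{align}
for every cutoff function $\eta$ and constant matrix $T_0$. In particular, \eqref{H}--\eqref{E1} give $\int_{B_{7/8}}H\le C$.

\subsection{Proof of Theorem \ref{upper}}

Fix $x\in B_{1/2}$ and let $\beta=1-2/q$. For $k\ge2$ put
\[
r_k=2^{-k},\qquad\Psi_k=\int_{B_{r_k}(x)}H+r_k^{2\beta},\qquad d_k=\Psi_k-\Psi_{k+1}.
\]
Note that $\Psi_k\le C$ and $\int_{B_{r_k}(x)}|f|^2\le Cr_k^{2\beta}\le Cd_k$.

\emph{Step 1: decay of the energy.} Since $|Z|\le1$, Poincar\'e's inequality for $e$ and \eqref{pressure} give $\|T-\overline T\|_{L^2(B_{r_k}(x))}\le Cr_k$. Thus \eqref{E1} implies $\Psi_{k+1}\le C\sqrt{d_k}$, and hence also $\Psi_k\le C\sqrt{d_k}$. Therefore $\Psi_{k+1}^{-1}-\Psi_k^{-1}\ge d_k/\Psi_k^2\ge c$, and
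\begin{equation}\label{decay}
\Psi_k\le C/k.
\end{equation}

\emph{Step 2: faster decay away from the facet.} Let $m_k$ be the mean of $e$ over $B_{r_k}(x)\setminus B_{r_{k+1}}(x)$. Poincar\'e's inequality gives
\begin{equation}\label{step}
|m_{k+1}-m_k|\le C\bigl(\sqrt{d_k}+\sqrt{d_{k+1}}\bigr).
\end{equation}
Fix a large $k_0$ and put $\mu=k_0^{-2/5}$, so that $\Psi_{k_0}\le C\mu^{5/2}$.

Suppose that $k\ge k_0$ and $|m_k|\ge\mu$. By Fubini's theorem and Poincar\'e's inequality, there is $r\in(r_{k+1},r_k)$ with
\[
r\int_{\partial B_r(x)}\bigl(H+|f|^2+r^{-2}|e-m_k|^2\bigr)\le Cd_k.
\]
On this circle $|e-m_k|\le C\sqrt{d_k}\le\mu/2$, so $V\ge\mu/2$. By \eqref{H},
\[
\int_{\partial B_r(x)}|\nabla e|\le C\sqrt{d_k},\qquad\int_{\partial B_r(x)}|\nabla T|\le C\sqrt{d_k/\mu}.
\]
Now \eqref{E2} gives $\Psi_k\le Cd_k/\sqrt\mu$. Consequently
\[
\sqrt{d_k}\le C\mu^{-1/4}\frac{d_k}{\sqrt{\Psi_k}}\le C\mu^{-1/4}\bigl(\sqrt{\Psi_k}-\sqrt{\Psi_{k+1}}\bigr).
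\]

\emph{Step 3: oscillation.} Consider a run of consecutive indices $k\ge k_0$ with $|m_k|\ge\mu$. By Step 2 and \eqref{step}, the means vary along it by at most $C\mu^{-1/4}\Psi_{k_0}^{1/2}\le C\mu$. Any single step is also at most $C\mu$.

Hence $|m_k-m_{k_0}|\le C\mu$ for every $k\ge k_0$. Indeed, either $[k_0,k]$ is one such run, or both $m_{k_0}$ and $m_k$ are within $C\mu$ of zero. Letting $k\to\infty$, we get $|e(x)-m_{k_0}|\le C\mu$.

If $|x-y|\le r_{k_0}$, the means $m_{k_0}$ centered at $x$ and at $y$ differ by at most $C\Psi_{k_0-1}^{1/2}\le C\mu$. Thus $|e(x)-e(y)|\le Ck_0^{-2/5}$. This proves the estimate for small $|x-y|$, and the remaining range follows by chaining.\qed

\subsection{Proof of Corollary \ref{evolution}}

By Theorem \ref{main}, choose $r_j\to0$ such that $u_j=u^{(r_j)}$ satisfies $\|u_j\|_{W^{1,2}}\le4^{-j}$. For $0<\lambda\le1$, let $U_\lambda$ minimize $\int(|e|+\frac\lambda2|e|^2)$ among divergence-free fields with the boundary values of $u_j$. Then $\lambda U_\lambda$ solves \eqref{fluid} with zero force, and $U_1=u_j$.

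Minimality and monotonicity give
\[
\lambda\|e(U_\lambda)\|_{L^2}^2\le C4^{-j},\qquad\lambda\|e(U_\lambda-U_{\lambda'})\|_{L^2}\le|\lambda-\lambda'|\,\|e(U_{\lambda'})\|_{L^2}.
\]
By Korn's inequality, $s\mapsto s^2U_{s^2}$ is therefore a $C2^{-j}$-Lipschitz path in $W^{1,2}$ from $0$ to $u_j$, for $0\le s\le1$.

During the time interval $[2^{-j},2^{1-j}]$, let $u(t)$ traverse this path forward and back at constant speed in $s$. Put $u=0$ for $t\le0$, and $f=\partial_tu+(u\cdot\nabla)u$. Then $\partial_tu\in L^\infty_tW^{1,2}_x$. By Theorem \ref{upper}, $e(u)$ is locally bounded, so $f$ has the stated integrability. The lower bound of Theorem \ref{main} for $u_j$ excludes every H\"older exponent.\qed

\section{The anisotropic equation and the proof of Theorem \ref{aniso}}\label{sec4}

\subsection{The density}

Fix an even, smooth, convex function $\chi$ with $\chi(s)=|s|$ for $|s|\ge1$ and $\chi''>0$ on $(-1,1)$. For $a,b\ge0$ and $0<\delta\le\frac12$, define the smoothed maximum
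\[
M_\delta(a,b)=\frac{a+b}2\left[1+\delta\chi\Bigl(\frac{a-b}{\delta(a+b)}\Bigr)\right].
\]
It is convex, one-homogeneous, symmetric, and nondecreasing in each variable. It equals $\max\{a,b\}$ when $|a-b|\ge\delta(a+b)$, and $\partial_aM_\delta\ge\frac12$ when $a\ge b$.

Hence $\|\xi\|_\delta=M_\delta(|\xi_1|,|\xi_2|)$ is a norm on $\R^2$ that is smooth away from zero, with Hessian bounded by $C/(\delta|\xi|)$. The function $\Phi(a)=M_{1/2}(a,1)$ is constant on $[0,\frac13]$ and satisfies $\Phi''>0$ on $(\frac13,3)$.

Write $z=(z',z'')\in\R^2\times\R^{n-2}$ and let
\[
N_\alpha(z)=M_{1/2}\bigl(\alpha^{-1}\|z'\|_{\alpha^3},\,|z''|\bigr).
\]
This is a norm, smooth away from zero. On the unit sphere its derivatives of order $k$ are bounded by $C_k\alpha^{-4k-1}$, and its Hessian by $C\alpha^{-5}$.

For a small $\alpha_0>0$ and $j\ge1$, set
\[
\alpha_j=\alpha_0^{2^j},\qquad c_j=\alpha_j^{30+j},\qquad\mu_j^{p-1}=c_j\alpha_j^3,\qquad E_1=\sum_jc_jN_{\alpha_j}.
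\]
The series converges with all derivatives on the sphere, so $E_1$ is a smooth norm. Since $E_1$ is even in each coordinate, it suffices to construct a solution depending only on $x_1,x_2,x_3$. We thus take $n=3$, and write $\mathbf e_3$ for the third coordinate vector.

Put $E(z)=E_1(z)+|z|^p/p$. Fix $j$, abbreviate $\alpha=\alpha_j$, and rescale:
\[
F_j(\xi)=\frac{E\bigl(\mu_j(\mathbf e_3+\alpha\xi)\bigr)}{c_j\mu_j}.
\]
Given an absolute constant $L$, for small $\alpha_0$ we have, on $\{|\xi|\le L\}$,
\begin{equation}\label{Fj}
\begin{gathered}
F_j(\xi)=M_{1/2}\bigl(\|\xi'\|_{\alpha^3},1+\alpha\xi_3\bigr)+R_j(\xi),\\
c\alpha^5\,\mathrm{id}\le D^2R_j\le C\alpha^5\,\mathrm{id},\qquad|D^2F_j|\le C\alpha^{-3}.
\end{gathered}
\end{equation}
Indeed, the terms of index $i<j$ are affine on this set. Those with $i>j$ have total Hessian at most $Cc_j^{-1}\sum_{i>j}c_i\alpha_i^{-5}\le\alpha^6$. The power term has Hessian comparable to $\alpha^5\,\mathrm{id}$.

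\subsection{Two lemmata and the proof of the theorem}

\begin{lemma}[A slowly decaying saddle]\label{saddle}
On the unit disc there is a smooth solution $v=v(x_1,x_2)$ of $\dv\nabla F_j(\nabla v)=0$ such that $v(0)=0$, $\nabla v(0)=0$, and $|\nabla v|$ is bounded by an absolute constant. Moreover, $\partial_1v\ge\frac14$ at some point within distance $16\cdot2^{-1/\alpha}$ of the origin.
\end{lemma}

\begin{lemma}[Localization]\label{local}
There is a Lipschitz function $w_j$ on $\R^3$, supported in $\overline{B_1}$ and equal to $v$ on $B_{1/8}$, such that
\[
|\nabla w_j|\le L,\qquad\|\dv\nabla F_j(\nabla w_j)\|_{C^{0,1/2}}\le C\alpha^{-19},
\]
where $L$ is an absolute constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{aniso}]
Let $t_j=2^{-j}$ and $\varrho_j=2^{-j-3}$. Since $\mu_j^{p-1}$ decays faster than every power of $t_j$, there is $k\in C^\infty(\R)$ with
\[
k=0\text{ on }(-\infty,0],\qquad k>0\text{ on }(0,\infty),\qquad k=\mu_j^{p-1}\text{ on }[t_j-\varrho_j,t_j+\varrho_j].
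\]
Define
\[
u(x)=\int_0^{x_3}k^{1/(p-1)}+\sum_j\mu_j\alpha_j\varrho_j\,w_j\Bigl(\frac{x-t_j\mathbf e_3}{\varrho_j}\Bigr).
\]
The terms of the sum have disjoint supports, and $u$ is Lipschitz in $B_1$. Take $Z=\nabla E_1(\nabla u)$ for $x_3>0$, and $Z=\nabla E_1(\mathbf e_3)\in\partial E_1(0)$ for $x_3\le0$.

Then $u$ solves \eqref{scalar} with
\[
f=-k'(x_3)-\sum_j\frac{c_j}{\alpha_j\varrho_j}\bigl[\dv\nabla F_j(\nabla w_j)\bigr]\Bigl(\frac{x-t_j\mathbf e_3}{\varrho_j}\Bigr).
\]
The $j$-th term has $C^{0,1/2}$ norm at most $Cc_j\alpha_j^{-20}\varrho_j^{-3/2}$, which is summable. Thus $f\in C^{0,1/2}$.

By Lemma \ref{saddle}, $\partial_1u$ changes by at least $\mu_j\alpha_j/4\ge\alpha_j^{Cj}$ within distance $2^{-1/\alpha_j}$ of $t_j\mathbf e_3$. For every $\gamma>0$ we have $\alpha_j^{Cj}\,2^{\gamma/\alpha_j}\to\infty$. Hence $\nabla u$ is not H\"older continuous near the origin.
\end{proof}

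\subsection{A subsolution}

\begin{proof}[Proof of Lemma \ref{saddle}]
The planar density $F_j(\xi',0)$ is smooth, has positive definite Hessian, and is invariant under the symmetries of the square. Let $v$ be its minimizer in the unit disc with boundary values $2(x_1^2-x_2^2)$. These data satisfy the bounded slope condition with an absolute constant. So $v$ has an absolute Lipschitz bound and is smooth inside \cite{Gi}.

By uniqueness, $v$ is even in each variable and odd under their exchange. In particular, $v(0)=0$, $\nabla v(0)=0$, and $v=0$ on the diagonals. By comparison, $v\ge0$ in the sector $\{|x_2|<x_1\}$.

Let $\rho=2^{-1/\alpha}$. On $\mathcal U=\{|x_2|<x_1,\ x_1>\rho,\ |x|<1\}$, where $\frac12\le x_1^\alpha\le1$, consider
\[
\psi=x_1^{1+\alpha}h(s),\qquad s=1-|x_2|/x_1.
\]
Here $h\in C^{1,1}[0,1]$ satisfies $h(0)=0$, $h'(0)=1$, and, with $s_0=8\alpha^2$,
\[
h''=\begin{cases}K&\text{on }(0,s_0),\\0&\text{on }(s_0,1-\alpha^2),\\-h'(s_0)/\alpha^2&\text{on }(1-\alpha^2,1).\end{cases}
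\]
The absolute constant $K$ is chosen below, before $\alpha_0$. Since $h'(1)=0$, we have $\psi\in C^{1,1}(\mathcal U)$.

We show that $\psi$ is a subsolution. By symmetry we may take $x_2>0$. For $\zeta\in\R^2$ put $\dot s=(1-s)\zeta_1-\zeta_2$. Then
\begin{align*}
\partial_1\psi&=x_1^\alpha\bigl[(1+\alpha)h+(1-s)h'\bigr],\qquad\partial_2\psi=-x_1^\alpha h',\\
x_1^{1-\alpha}D^2\psi[\zeta,\zeta]&=\alpha(1+\alpha)h\zeta_1^2+2\alpha h'\zeta_1\dot s+h''\dot s^2.
\end{align*}
The definition of $h$ gives
\[
h+(1-s)h'=1+O(\alpha^2),\qquad h-sh'\ge-\tfrac12K\min\{s,s_0\}^2.
\]
Therefore $\partial_1\psi\ge|\partial_2\psi|$ and $\|\nabla\psi\|_{\alpha^3}\in[\frac25,2]$. On this range $\Phi''\ge c$ and $0\le\Phi'\le C$.

By \eqref{Fj}, the term $R_j$ contributes at most $C\alpha^3$ in absolute value to $x_1^{1-\alpha}\dv\nabla F_j(\nabla\psi)$. It remains to estimate the contribution of $\Phi(\|\cdot\|_{\alpha^3})$.

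If $s\ge s_0$, then
\[
\partial_1\psi-|\partial_2\psi|\ge x_1^\alpha\bigl(\alpha s_0-\tfrac12Ks_0^2\bigr)\ge7\alpha^3x_1^\alpha.
\]
So the norm coincides with $\xi_1$ near $\nabla\psi$. The contribution is $\Phi''x_1^{1-\alpha}\partial_{11}\psi$, which is at least $c\alpha$ because $h''(1-s)^2\ge-2\alpha^2$.

If $s<s_0$, the gradient $\zeta$ of the norm at $\nabla\psi$ satisfies $\zeta_1\ge\frac12$ and $\zeta_2\le0$. Hence $\dot s\ge\frac14$, and the term containing $\Phi''$ is at least $cK$. By homogeneity, the Hessian of the norm is $\lambda\,\tau\otimes\tau$, where $\tau\perp\nabla\psi$, $\tau_1=1$, and $0\le\lambda\le C\alpha^{-3}$. For the direction $\tau$ we have $\dot s=-(1+\alpha)h/h'$, so
\[
x_1^{1-\alpha}D^2\psi[\tau,\tau]\ge-\alpha(1+\alpha)h\ge-32\alpha^3.
\]
The term containing $\Phi'$ is therefore at least $-C$, with $C$ independent of $K$. Choosing $K$ large and then $\alpha_0$ small makes $\psi$ a subsolution.

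Since $\psi\le2(x_1-|x_2|)$, we have $\psi-2\rho\le v$ on $\partial\mathcal U$, and hence in $\mathcal U$. It follows that
\[
v(16\rho,0)\ge\tfrac12\cdot\tfrac34\cdot16\rho-2\rho=4\rho.
\]
The mean value theorem completes the proof.
\end{proof}

\subsection{A dead core argument}

\begin{proof}[Proof of Lemma \ref{local}]
Let $w_*$ be the product of $v$ with a fixed cutoff function that equals $1$ on $B_{1/2}\subset\R^3$ and is supported in $B_{3/4}$. Its Lipschitz constant is bounded by an absolute constant $L$. On the torus $(\R/4\mathbb Z)^3$, let $w$ be the unique minimizer of
\[
\int F_j(\nabla w)+\tfrac23\alpha^{-19}|w-w_*|^{3/2}.
\]

The map $w_*\mapsto w$ preserves order, as one sees by using the minimum and the maximum of two minimizers as competitors. It also commutes with translations and with the addition of constants. Hence $|\nabla w|\le L$ and $\min w_*\le w\le\max w_*$. With $z=w-w_*$, the Euler--Lagrange equation is
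\[
\dv\nabla F_j(\nabla w)=\alpha^{-19}|z|^{1/2}\operatorname{sgn}z.
\]
Since $z$ is Lipschitz, this gives the required H\"older bound.

Suppose that $w_*$ solves the homogeneous equation in $B_{1/4}(y)$. We claim that $z=0$ in $B_{1/8}(y)$. Testing the difference of the two equations with $z\eta^2$ and using \eqref{Fj}, we obtain
\[
\alpha^5\int\eta^2|\nabla z|^2+\alpha^{-19}\int\eta^2|z|^{3/2}\le C\alpha^{-11}\int z^2|\nabla\eta|^2.
\]
Let $B^k$ be the ball with center $y$ and radius $(1+2^{-k})/8$, and put $Y_k=\int_{B^k}z^2$. The last inequality and Sobolev's inequality give
\[
\|z\|_{L^6(B^{k+1})}^2\le C4^k\alpha^{-16}Y_k,\qquad\int_{B^{k+1}}|z|^{3/2}\le C4^k\alpha^8Y_k.
\]
By H\"older's inequality,
\[
Y_{k+1}\le\|z\|_{L^6(B^{k+1})}^{2/3}\left(\int_{B^{k+1}}|z|^{3/2}\right)^{8/9}\le C8^k\alpha\,Y_k^{11/9}.
\]
Since $Y_0\le C$, this recursion forces $Y_k\to0$ when $\alpha_0$ is small. The claim follows.

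The claim applies to $y=0$ and to every $y$ outside $B_1$. Thus $w=v$ on $B_{1/8}$ and $w=0$ outside $B_1$. Extending $w|_{B_1}$ by zero to $\R^3$ gives $w_j$.
\end{proof}

\end{document}
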